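# The sharp threshold for root-n density estimation in invertible linear processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schick and Wefelmeyer showed that the stationary density of an invertible linear process can be estimated at rate $n^{-1/2}$ in the supremum norm if the coefficients decay fast enough. We determine how much decay is needed. For unknown coefficients $\varphi_s=O(s^{-\lambda})$, the rate $n^{-1/2}$ is attainable if and only if $\lambda>3/4$, a range that includes long-memory processes. More generally, for a convex envelope $\varphi_s=O(b_s)$, it is attainable if and only if $\sum s^2b_s^4<\infty$. One estimator works throughout this range and satisfies a functional central limit theorem in $C_0(\mathbb R)$.

## 1. Introduction and results

We observe $X_1,\dots,X_n$ from

$$X_t=\sum_{s\ge0}\varphi_s\varepsilon_{t-s},\qquad \varphi_0=1,\qquad \sum_s\varphi_s^2<\infty .$$

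Throughout, the innovations are i.i.d. with mean zero, variance $\sigma^2>0$, finite fourth moment and characteristic function $\chi$. Their law and the coefficients are unknown. We want to estimate the density $h$ of $X_0$.

Put $\varphi(z)=\sum\varphi_sz^s$, $\gamma(j)=EX_0X_j$ and $N=\#\{s\ge1:\varphi_s\ne0\}$. Consider the following conditions.

**(I)** $\inf_{|z|<1}|\varphi(z)|>0$.

**(F)** The innovations have an absolutely continuous density $f$, and $f'(x)$ and $xf'(x)$ are bounded and integrable.

### Previous results

To my knowledge, the best supremum-norm result for nonparametric coefficients is that of Schick and Wefelmeyer [9]. Following an idea of Frees [1], they convolve two residual-based kernel estimators. They prove root-$n$ consistency and a Gaussian limit in $C_0(\mathbb R)$ under (I), (F), $N\ge1$,

$$\sum_s s|\varphi_s|<\infty,$$

and further conditions on the autoregression coefficients. With least squares estimators, those conditions force a truncation lag $p_n=o(n^{1/4})$ beyond which the autoregression coefficients have absolute sum $O(n^{-1/2-\zeta})$ for some $\zeta>0$. Autoregression coefficients of exact order $s^{-\lambda}$ therefore need $\lambda>3$.

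The same authors obtained a weighted $L_1$ version that allows nonsmooth innovation densities [10], and nearly parametric $L_1$ rates for kernel estimators when $N=\infty$ [11]. They also gave efficient estimators in the MA($q$) and AR(1) models [8, 12]. Truquet [13] treats parametric, possibly heteroscedastic dynamics with geometrically decaying dependence, uniformly on compact intervals.

All of these results assume short memory. Under long memory, ordinary kernel estimators are limited by the slow rate of the sample mean [2].

### New results

We replace all the decay conditions of [9] by

**(D)** $\displaystyle\sum_j\gamma(j)^2<\infty$ and $\displaystyle\sum_{s\ge p}\varphi_s^2=o(p^{-1/2})$.

We replace (F) and $N\ge1$ by

**(P)** Either $N=\infty$ and $|\chi(u)|=O(|u|^{-\eta})$ for some $\eta>0$, or $1\le N<\infty$ and (F) holds.

**Theorem 1.** *There is a single sequence of estimators $\hat h_n$, defined in Section 2, such that under (I), (D) and (P) the process $\sqrt n(\hat h_n-h)$ converges weakly in $C_0(\mathbb R)$ to a centered Gaussian element. In particular,*

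$$\sup_x|\hat h_n(x)-h(x)|=O_p(n^{-1/2}).$$

Every process covered by [9] is covered here, because $\sum s|\varphi_s|<\infty$ implies (D), and (F) implies $|\chi(u)|\le\|f'\|_{L_1}/|u|$. Conditions (I) and (D) also hold for all causal invertible fractional ARIMA processes with memory parameter $0<d<1/4$. The estimator does not use that parametric form. When $N=\infty$, the innovation density may be discontinuous or unbounded.

Call $(b_s)_{s\ge0}$ an *envelope* if it is positive, convex and square summable, with $b_0=1$. Define

$$\Theta(b)=\{\varphi:\ \varphi_0=1,\ |\varphi_s|\le b_s\text{ for all }s,\ \operatorname{Re}\varphi(z)\ge\tfrac12\text{ for }|z|<1\}.$$

**Theorem 2.** *Let $b$ be an envelope with $\sum s^2b_s^4=\infty$, and let the innovations be standard normal. For every sequence of estimators $T_n$ there is a fixed $\varphi\in\Theta(b)$, with $N=\infty$, at which $\sqrt n(T_n-h(0))$ is not bounded in probability.*

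Say that a class of coefficient sequences *admits the root-$n$ rate* if some estimator is root-$n$ consistent in the supremum norm for every process in that class satisfying (I), (F) and $N\ge1$.

**Corollary 3.**

*(a) For an envelope $b$, the class $\{\varphi_s=O(b_s)\}$ admits the root-$n$ rate if and only if $\sum s^2b_s^4<\infty$. In particular, $\{\varphi_s=O(s^{-\lambda})\}$ admits it if and only if $\lambda>3/4$.*

*(b) For positive nondecreasing weights $w_s$, the class $\{\sum w_s\varphi_s^2<\infty\}$ admits the root-$n$ rate if and only if $\liminf w_s/\sqrt s>0$.*

### Method and scope

Under (D), the residuals we construct have error only $o_p(n^{-1/8})$. The main new step is an extrapolation in the frequency domain, after which this error enters the bias through its *fourth* power.

Using independence of the noise to cancel nuisance errors to high order is related to higher-order orthogonality in regression [5, 7]. We also use the known fact that centering removes the leading long-memory term of an empirical process [3, 6]. The boundary $d=1/4$ is familiar from sample autocovariances [4].

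Our estimator differs from that of [9], and we do not claim efficiency. As in [9], the asymptotics are for each fixed process, and the mean is known to be zero. Sharpness is meant in the sense of Corollary 3; we do not claim that the second half of (D) is necessary for irregular sequences.

For finite moving averages we use the following published result.

**Fact** ([9], Theorem 1 and the paragraph containing (1.8)). Let $\hat h^{SW}_n$ be the estimator of [9] with least squares coefficients, lag of order $\log n\log\log n$, bandwidth $n^{-1/4}$, and a fixed kernel satisfying their condition (K) with $m=2$. If $1\le N<\infty$ and (I) and (F) hold, then $\sqrt n(\hat h_n^{SW}-h)$ converges weakly in $C_0(\mathbb R)$ to a centered Gaussian element.

## 2. The estimator

**Notation.** We identify a real sequence $a=(a_s)_{s\ge0}$ with its power series, and put $a_s=0$ for $s<0$. Let $\|a\|_q$ be the $L_q$ norm on the unit circle with normalized measure. Then

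$$\|a\|_2^2=\sum_s a_s^2,\qquad \|a\|_4^4=\sum_{j\in\mathbb Z}\Big(\sum_sa_sa_{s+j}\Big)^2 .$$

So the first half of (D) says that $\|\varphi\|_4<\infty$.

The Fejér mean $\mathcal S_pa=\sum(1-s/p)_+a_sz^s$ is the average of the rotations $a^t(z)=a(e^{it}z)$ against a probability density $F_p(t)\le C\min\{p,1/(pt^2)\}$ on $[-\pi,\pi]$.

Write $Z_t(a)=\sum a_s\varepsilon_{t-s}$ and $\langle u\rangle=1+|u|$. Set

$$p=\lceil n^{1/2}\rceil,\quad m=\lceil n^{4/5}\rceil,\quad T=n^{1/40},\quad I=\{m+p+1,\dots,n\},\quad \nu=|I|\sim n .$$

Averages over $t\in I$ are denoted by $\operatorname{av}$ or by a bar. We take $n$ large enough that $I$ is nonempty.

**Step 1: a pilot filter.** Fix $k\ge1$ and let $\hat\gamma(j)=m^{-1}\sum_{t=1}^{m-|j|}X_tX_{t+|j|}$. Over real polynomials $g=1+\sum_{s=k}^pg_sz^s$, let $\hat\rho$ be a measurable minimizer of the continuous coercive criterion

$$\hat R(g)+p^{-1/2}\|g\|_\infty^2,\qquad \hat R(g)=\sum_{s,t}g_sg_t\hat\gamma(s-t).$$

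For $t\in I$, put $e_t=\sum_s\hat\rho_sX_{t-s}$ and $W_t=X_t-e_t$. These estimate the $k$-step prediction error and the $k$-step predictor. Define

$$\hat J(v,u)=\operatorname{av}\exp\{iv(e_t-\bar e)+iu(W_t-\bar W)\}.$$

**Step 2: extrapolation.** Fix an integer $M\ge1$. Let $v_j=j/M$ for $j=0,1,2,3$, and let $\ell_0,\dots,\ell_3$ be the cubic Lagrange polynomials for these nodes. Reading a quotient with zero denominator as zero, define

$$\hat Q(u)=\sum_{j=0}^3\ell_j(u)\frac{\hat J(v_j,u)}{\hat J(v_j,0)},\qquad \hat\psi(u)=\hat J(u,0)\hat Q(u),$$

$$\hat h_{k,M}(x)=\operatorname{Re}\frac1{2\pi}\int_{-T}^Te^{-iux}\hat\psi(u)\,du .$$

With $k=1$ and the single node $0$, this would be a convolution estimator as in [9].

Put $\alpha=\sum_{s<k}\varphi_sz^s$ and $\beta=\varphi-\alpha$. Let $A$ and $B$ be the characteristic functions of $Z_0(\alpha)$ and $Z_0(\beta)$. Then $X_0$ has characteristic function $\psi=AB$. Call the pair $(k,M)$ *valid* if

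$$\int\langle u\rangle^{20}(|A(u)|+|B(u)|)\,du\le M\quad\text{and}\quad\min_j|A(v_j)|\ge\tfrac12 .\tag{1}$$

The exponent 20 is chosen for convenience.

**Step 3: selection.** Call an integer $q\ge1$ *valid* if $\gamma(j)=0$ for all $j>q$. List all integers $q$ and all pairs $(k,M)$ in one fixed sequence of candidates.

Accept $q$ if $|\hat\gamma(j)|\le1/\log n$ for all $q<j\le\log n$. Accept $(k,M)$ if, with $\hat J$ computed for this $k$,

$$\int_{|u|\le\log n}\langle u\rangle^{20}\big(|\hat J(u,0)|+|\hat J(0,u)|\big)du\le M+\frac1{\log n},\qquad \min_j|\hat J(v_j,0)|\ge\frac12-\frac1{\log n}.$$

Take the first accepted candidate among the first $n$. Put $\hat h_n=\hat h_{k,M}$ if it is a pair, and $\hat h_n=\hat h_n^{SW}$ if it is an integer. Put $\hat h_n=0$ if none is accepted.

In Sections 3–5 we assume (I) and (D) and keep $k$ and $M$ fixed. Constants $C$ may depend on the process and on $k,M$, but not on $n,u,v$.

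## 3. The pilot filter

By (I), $\rho=\alpha/\varphi$ is bounded and analytic in the disk, and $\rho=1+O(z^k)$. Put

$$c=(\hat\rho-\rho)\varphi,\qquad \delta=\|c\|_2,\qquad K=\|\hat\rho\|_\infty .$$

Then $c_s=0$ for $s<k$, and $e_t=Z_t(\alpha+c)$, $W_t=Z_t(\beta-c)$.

**Lemma 4.** *We have $K=O_p(1)$, $\delta=o_p(n^{-1/8})$ and $\|c\|_4=o_p(1)$.*

*Proof.* By (D) and summation by parts, as $t\to0$,

$$\|\varphi^t-\varphi\|_2^2\le t^2\sum_{s\le1/|t|}s^2\varphi_s^2+4\sum_{s>1/|t|}\varphi_s^2=o(|t|^{1/2}).$$

Let $K_0=\|\rho\|_\infty$. The identity $(\rho^t-\rho)\varphi=\rho^t(\varphi-\varphi^t)+\alpha^t-\alpha$ gives

$$\|(\rho^t-\rho)\varphi\|_2\le(K_0+1)\|\varphi^t-\varphi\|_2 .$$

The polynomial $g^\circ=\mathcal S_p\rho$ is feasible in Step 1. Averaging against $F_p$ shows that

$$\|g^\circ\|_\infty\le K_0,\qquad \delta_0:=\|(g^\circ-\rho)\varphi\|_2=o(p^{-1/4}).$$

With $\kappa$ the fourth cumulant of $\varepsilon_0$,

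$$\operatorname{Cov}(X_0X_j,X_lX_{l+j})=\gamma(l)^2+\gamma(l+j)\gamma(l-j)+\kappa\sum_s\varphi_s\varphi_{s+j}\varphi_{s+l}\varphi_{s+l+j}.$$

The absolute sum over $l$ is at most $2\sum\gamma(l)^2+|\kappa|\|\varphi\|_2^4$. Thus $\operatorname{Var}\hat\gamma(j)\le C/m$. The bias of $\hat\gamma(j)$ is $-|j|\gamma(j)/m$. Therefore

$$\mathcal E_n^2:=\sum_{|j|\le p}(\hat\gamma(j)-\gamma(j))^2=O_p(p/m)=o_p(p^{-1/2}).\tag{2}$$

Let $R(g)=\sigma^2\|g\varphi\|_2^2$. For feasible $g$, the sequences $\alpha$ and $(g-\rho)\varphi$ have disjoint supports, so

$$R(g)=\sigma^2\|\alpha\|_2^2+\sigma^2\|(g-\rho)\varphi\|_2^2 .$$

Parseval's identity, Cauchy–Schwarz and (I) give

$$|(\hat R-R)(\hat\rho)-(\hat R-R)(g^\circ)|\le \mathcal E_n\big\||\hat\rho|^2-|g^\circ|^2\big\|_2\le C\mathcal E_n(K+K_0)(\delta+\delta_0).$$

The right side is at most $\frac12\sigma^2(\delta^2+\delta_0^2)+C\mathcal E_n^2(K^2+K_0^2)$. Compare the criterion at $\hat\rho$ and at $g^\circ$, and multiply by $\sqrt p$. This yields

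$$\tfrac12\sigma^2\sqrt p\,\delta^2+(1-o_p(1))K^2\le K_0^2+o_p(1).\tag{3}$$

Hence $K=O_p(1)$ and $\|\hat\rho-\rho\|_2\le C\delta=o_p(1)$. Since $\|(|\rho|-K)_+\|_2\le\|\hat\rho-\rho\|_2$, it follows that $K\ge K_0-o_p(1)$. Inserting this in (3) gives $\sqrt p\,\delta^2=o_p(1)$, the claimed rate.

Finally, for every $L>0$,

$$\|c\|_4^4\le(K+K_0)^2L^2\delta^2+(K+K_0)^4\int_{|\varphi|>L}|\varphi|^4 .$$

Let $n\to\infty$ and then $L\to\infty$. ∎

## 4. The empirical characteristic function

For real $x\in\ell_2(\mathbb Z)$, put

$$L(x)=\sum_j x_j\varepsilon_j,\qquad \Psi(x)=Ee^{iL(x)},\qquad \xi(x)=e^{iL(x)}-\Psi(x)(1+iL(x)).$$

Note that $E\xi(x)=0$ and $EL(x)^4\le C(EL(x)^2)^2$. Complex covariances conjugate the second argument.

**Lemma 5.** *Let $r(x,y)=|\sum x_jy_j|+\sum|x_jy_j|(|x_j|+|y_j|)$. Then*

$$|\operatorname{Cov}(e^{iL(x)},e^{iL(y)})|\le Cr(x,y),\tag{4}$$

$$|\operatorname{Cov}(\xi(x),\xi(y))|\le C\Big(r(x,y)^2+\sum_j x_j^2y_j^2\Big).\tag{5}$$

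*Proof.* Both sides are continuous in $\ell_2$, so we may assume finite supports. For $\tau\in[0,1]$ put

$$\kappa_j=\chi(x_j-y_j)-\chi(x_j)\chi(-y_j),\qquad m_j=\chi(x_j)\chi(-y_j)+\tau\kappa_j,\qquad \Pi(\tau)=\prod_jm_j .$$

Each $m_j$ is a convex combination of $\chi(x_j)\chi(-y_j)$ and $\chi(x_j-y_j)$. Hence $|m_j|\le1$ and $|1-m_j|\le\sigma(|x_j|+|y_j|)$.

For real $t$, the variable $e^{it\varepsilon_0}-\chi(t)$ has $L_2$ norm at most $\sigma|t|$, and it differs from $it\varepsilon_0$ by at most $Ct^2$ in $L_2$. Consequently

$$|\kappa_j|\le\sigma^2|x_jy_j|,\qquad |\kappa_j-\sigma^2x_jy_j|\le C|x_jy_j|(|x_j|+|y_j|).$$

It follows that $s:=|\sum\kappa_j|+\sum|\kappa_j||1-m_j|\le Cr(x,y)$.

Let subscripts on $\Pi$ indicate omitted factors. Then $\Pi'=\sum_j\kappa_j\Pi_j$ and $\Pi''=\sum_{j\ne l}\kappa_j\kappa_l\Pi_{jl}$. Substitute

$$\Pi_j=\Pi+(1-m_j)\Pi_j,$$

$$\Pi_{jl}=\Pi+(1-m_j)\Pi_j+(1-m_l)\Pi_l+(1-m_j)(1-m_l)\Pi_{jl}.$$

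This gives $|\Pi'|\le s$ and $|\Pi''|\le s^2+5\sum|\kappa_j|^2$. The covariance in (4) equals $\Pi(1)-\Pi(0)$, so (4) follows.

Let $\mathcal H_1$ be the closed span of the centered square-integrable functions of a single innovation. The variables $\xi(x)$ and $e^{iL(x)}-\Psi(x)$ have the same component orthogonal to $\mathcal H_1$. The projections of $e^{iL(x)}$ and $e^{iL(y)}$ onto $\mathcal H_1$ have inner product $\Pi'(0)$. So the orthogonal components contribute $\Pi(1)-\Pi(0)-\Pi'(0)$ to the covariance in (5). This is bounded by $\sup_\tau|\Pi''|$.

The projection of $\xi(x)$ onto $\mathcal H_1$ is

$$\sum_j\Big(\prod_{l\ne j}\chi(x_l)\Big)\big(e^{ix_j\varepsilon_j}-\chi(x_j)-i\chi(x_j)x_j\varepsilon_j\big).$$

Its $j$th term has $L_2$ norm at most $Cx_j^2$. The projections therefore contribute at most $C\sum x_j^2y_j^2$. ∎

For a one-sided sequence $a$, put

$$\xi_t(a)=e^{iZ_t(a)}-\Psi(a)(1+iZ_t(a)),\qquad G_n(a)=\nu^{-1/2}\sum_{t\in I}\xi_t(a).$$

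**Lemma 6.** *For deterministic $a$ with $\|a\|_4<\infty$,*

$$E|G_n(a)|^2\le C(1+\|a\|_4)^6,$$

*and $\sup_nE|G_n(a')-G_n(a)|^2\to0$ as $\|a'-a\|_4\to0$.*

*Proof.* By (5), $C_j(a,a')=\operatorname{Cov}(\xi_0(a),\xi_j(a'))$ is bounded in modulus by a constant times

$$\Big(\sum_sa_sa'_{s+j}\Big)^2+\Big(\sum_s\big(a_s^2|a'_{s+j}|+|a_s|(a'_{s+j})^2\big)\Big)^2+\sum_sa_s^2(a'_{s+j})^2 .$$

By Parseval's identity and the inequalities of Hölder and Young, the sums over $j$ of these three terms are at most

$$\|a\|_4^2\|a'\|_4^2,\qquad(\|a\|_2^2\|a'\|_2+\|a\|_2\|a'\|_2^2)^2,\qquad\|a\|_2^2\|a'\|_2^2 .$$

This proves the first claim.

The same inequalities show that the majorant is a continuous $\ell_1(\mathbb Z)$-valued function of $(a,a')\in L_4\times L_4$. Each $C_j$ is continuous. By generalized dominated convergence, $(C_j)_j$ is continuous as an $\ell_1$-valued function. The second claim follows from

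$$E|G_n(a')-G_n(a)|^2\le\sum_j|C_j(a',a')-C_j(a',a)-C_j(a,a')+C_j(a,a)|.\qquad∎$$

We now insert the estimated filter. It is not independent of the observations indexed by $I$, and we handle this by coupling. Define

$$J(v,u)=\Psi\big(v(\alpha+c)+u(\beta-c)\big),\qquad \Delta_n=\sqrt\nu\,(\hat J-J).$$

Here the deterministic function $\Psi$ is evaluated at a random sequence. Since $\Psi(v\alpha+u\beta)=A(v)B(u)$,

$$|J(v,u)-A(v)B(u)|\le\sigma|v-u|\delta.\tag{6}$$

**Lemma 7.** *For every $\Lambda<\infty$,*

$$E\big[|\Delta_n(v,u)|^2;\,K\le\Lambda\big]\le C_\Lambda(1+|u|+|v|)^6 .$$

*For fixed $(v,u)$, we have $\Delta_n(v,u)=G_n(v\alpha+u\beta)+o_p(1)$.*

*Proof.* Write $w=1+|u|+|v|$ and $\|\cdot\|_\Lambda=(E[|\cdot|^2;K\le\Lambda])^{1/2}$. Constants may depend on $\Lambda$, and deterministic $o(\cdot)$ terms are uniform in $(v,u)$. Put

$$g=v\hat\rho+u(1-\hat\rho),\qquad a=g\varphi=v(\alpha+c)+u(\beta-c).$$

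These are measurable with respect to $\mathcal F=\sigma(\varepsilon_j:j\le m)$. On $\{K\le\Lambda\}$ we have $\|g\|_\infty+\|a\|_4\le Cw$.

*Coupling.* Obtain $\varepsilon^*$ from $\varepsilon$ by replacing $(\varepsilon_j)_{j\le m}$ with an independent copy. Then $\varepsilon^*$ is independent of $\mathcal F$. Starred quantities are computed from $\varepsilon^*$ with the same coefficients $a$. Write

$$Z_t(a)=Y_t+O_t,\qquad Z_t^*(a)=Y_t+O_t^*,\qquad Y_t=\sum_{j>m}a_{t-j}\varepsilon_j .$$

Let

$$V=\nu^{-1}\sum_{t=m+1}^n\Big(\sum_{j\le m}\varphi_{t-j}\varepsilon_j\Big)^2,$$

and let $V^*$ be its starred version. By the fourth moment bound and (D),

$$(EV^2)^{1/2}\le \frac C\nu\sum_{l=1}^n\sum_{s\ge l}\varphi_s^2=o(n^{-1/2}).\tag{7}$$

Convolution with $g$ has norm $\|g\|_\infty$ on $\ell_2$, and $g$ has degree at most $p$. Since $I$ starts at $m+p+1$, we have pathwise

$$\operatorname{av}O_t^2\le\|g\|_\infty^2V,\qquad \operatorname{av}(O_t^*)^2\le\|g\|_\infty^2V^*.\tag{8}$$

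Let $S=\operatorname{av}\xi_t(a)$, $S^*=\operatorname{av}\xi_t^*(a)$ and $\mu_t=E[e^{iY_t}\mid\mathcal F]$. Using $|e^{ix}-1-ix|\le x^2/2$, we obtain on $\{K\le\Lambda\}$

$$S-S^*=i\operatorname{av}\big[(O_t-O_t^*)(e^{iY_t}-\mu_t)\big]+i\operatorname{av}\big[(O_t-O_t^*)(\mu_t-\Psi(a))\big]+O\big(w^2(V+V^*)\big).\tag{9}$$

Since $|\mu_t-\Psi(a)|^2\le E[(O_t^*)^2\mid\mathcal F]$, we have $\operatorname{av}|\mu_t-\Psi(a)|^2\le Cw^2EV$. By Cauchy–Schwarz, (7) and (8), the last two terms of (9) have $\|\cdot\|_\Lambda$ norm $o(n^{-1/2})w^2$.

For the first term, condition on all $\varepsilon_j,\varepsilon_j^*$ with $j\le m$. This fixes $a$ and the weights $O_t-O_t^*$. Let $\Sigma$ be the conditional covariance matrix of $(e^{iY_t})_{t\in I}$. We bound its Frobenius norm using (4).

The Gram matrix $(\sum_{j>m}a_{t-j}a_{t'-j})_{t,t'\in I}$ lies between $0$ and $(\sum_{j\in\mathbb Z}a_{t-j}a_{t'-j})_{t,t'\in I}$ in the positive semidefinite order. Its Frobenius norm is therefore at most $\sqrt\nu\|a\|_4^2$. By Young's inequality, the cubic part of $r$ contributes at most $2\sqrt\nu\|a\|_2^3$. Thus $\|\Sigma\|_F\le C\sqrt\nu\,w^3$.

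The conditional second moment of the first term of (9) is therefore at most

$$\nu^{-2}\|\Sigma\|_F\sum_{t\in I}(O_t-O_t^*)^2\le C\nu^{-1/2}w^5(V+V^*).$$

With (7), we conclude that

$$\sqrt\nu\,\|S-S^*\|_\Lambda=o(1)\,w^3.\tag{10}$$

Lemma 6, applied conditionally on $\mathcal F$, gives $\sqrt\nu\|S^*\|_\Lambda\le Cw^3$. Hence $\sqrt\nu\|S\|_\Lambda\le Cw^3$.

Now fix $(v,u)$ and let $a^\circ=v\alpha+u\beta$. By Lemma 4, $\|a-a^\circ\|_4=|v-u|\|c\|_4=o_p(1)$. Lemma 6, again applied conditionally, gives $\sqrt\nu S^*=G_n^*(a^\circ)+o_p(1)$.

The proof of (10) also applies to $a^\circ$. Indeed, once $p\ge k$, the corresponding $O_t$ equals $u\sum_{j\le m}\varphi_{t-j}\varepsilon_j$, so (8) holds with $|u|$ in place of $\|g\|_\infty$. Thus $G_n^*(a^\circ)=G_n(a^\circ)+o_p(1)$. Since $K=O_p(1)$,

$$\sqrt\nu\,S=G_n(a^\circ)+o_p(1).\tag{11}$$

*Centering.* Square summability of $\gamma$ gives

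$$E\bar X^2\le\nu^{-1}\sum_{|j|<\nu}|\gamma(j)|=o(n^{-1/2}).$$

Let $\bar Z=\operatorname{av}Z_t(a)$. By the spectral representation, $E[(\bar Z^*)^2\mid\mathcal F]\le\|g\|_\infty^2E\bar X^2$. Also $\bar Z-\bar Z^*=\operatorname{av}(O_t-O_t^*)$. The fourth moment bound, (7) and (8) yield

$$\|\bar Z^2\|_\Lambda=o(n^{-1/2})w^2 .$$

Finally, $\hat J=e^{-i\bar Z}\{J(1+i\bar Z)+S\}$, so

$$|\hat J-J-S|\le\tfrac12\bar Z^2+|S|\min(2,|\bar Z|).$$

Both claims follow from this inequality, the bound on $\|S\|_\Lambda$, and (11). ∎

## 5. Bias cancellation and the limit theorem

Treat $c$ as fixed. Using an independent innovation sequence, let $U=Z_0(\alpha)$, $D=Z_0(c)$ and $W=Z_0(\beta-c)$. Let $E_0$ denote expectation over that sequence.

Because $c_s=0$ for $s<k$, the variable $U$ is independent of $(D,W)$. Hence $J(v,u)=A(v)E_0e^{ivD+iuW}$, and in particular $|J(u,0)|\le|A(u)|$.

If $\sigma\delta|v|\le1$, then $|E_0e^{ivD}|\ge1/2$, and we may write

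$$J(v,u)=J(v,0)Q(v,u),\qquad Q(v,u)=\frac{E_0e^{ivD+iuW}}{E_0e^{ivD}} .\tag{12}$$

The factor $A(v)$ has cancelled from $Q$, so $Q$ depends on $v$ only through the small variable $D$. Put $Q^\sharp(u)=\sum_j\ell_j(u)Q(v_j,u)$.

**Lemma 8.** *If $\sigma\delta\max(|u|,3)\le1$, then*

$$|J(u,0)Q^\sharp(u)-\psi(u)|\le C\delta^4\langle u\rangle^4|A(u)|,$$

$$|Q^\sharp(u)-B(u)|+\max_j|Q(v_j,u)-B(u)|\le C\delta\langle u\rangle .$$

*Proof.* Let $|v|\le\max(|u|,3)$. For $l\le4$, the $l$th derivatives in $v$ of the numerator and denominator of $Q$ are bounded by $E_0|D|^l\le C\delta^l$. The quotient rule gives $|\partial_v^4Q(v,u)|\le C\delta^4$.

Apply the Lagrange remainder formula to the real and imaginary parts of $v\mapsto Q(v,u)$, at the point $v=u$. It gives

$$|Q^\sharp(u)-Q(u,u)|\le C\delta^4\langle u\rangle^4 .$$

Since $\psi(u)=J(u,u)=J(u,0)Q(u,u)$, the first claim follows.

The numerator of $Q$ is within $\sigma\delta|v-u|$ of $B(u)$, and the denominator is within $\sigma\delta|v|$ of $1$. Thus $|Q(v,u)-B(u)|\le C\delta\langle u\rangle$. Together with the last display and $\delta\langle u\rangle\le C$, this proves the second claim. ∎

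**Proposition 9.** *Assume (I) and (D), and let $(k,M)$ be valid. Define*

$$\mathcal L_n(u)=B(u)G_n(u\alpha)+A(u)\sum_{j=0}^3\frac{\ell_j(u)}{A(v_j)}\big\{G_n(v_j\alpha+u\beta)-B(u)G_n(v_j\alpha)\big\}.$$

*Then*

$$\sup_x\Big|\sqrt\nu\,(\hat h_{k,M}-h)(x)-\operatorname{Re}\frac1{2\pi}\int e^{-iux}\mathcal L_n(u)\,du\Big|=o_p(1),\tag{13}$$

*and $\sqrt n(\hat h_{k,M}-h)$ converges weakly in $C_0(\mathbb R)$ to a centered Gaussian element.*

*Proof.* By (1), $\psi$ is integrable, so $h\in C_0(\mathbb R)$ is its inverse Fourier transform. For (13) it suffices to prove

$$\int\big|\sqrt\nu\,(\hat\psi\,1_{[-T,T]}-\psi)-\mathcal L_n\big|\,du=o_p(1).$$

By Lemma 6,

$$(E|\mathcal L_n(u)|^2)^{1/2}\le C\langle u\rangle^6(|A(u)|+|B(u)|).\tag{14}$$

*The range $|u|>T$.* By (1) and (14), $E\int_{|u|>T}|\mathcal L_n|\to0$. Also

$$\sqrt\nu\int_{|u|>T}|\psi|\le\sqrt\nu\,T^{-20}\int_{|u|>T}\langle u\rangle^{20}|A|\to0 .$$

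*The range $|u|\le T$.* Work on the event

$$\Omega_n=\{K\le\Lambda,\ \delta\le n^{-1/8},\ \min_j|\hat J(v_j,0)|\ge1/4\}.$$

By Lemmas 4 and 7 and (6), $\liminf P(\Omega_n)$ is arbitrarily close to one when $\Lambda$ is large. For large $n$, Lemma 8 applies on $\Omega_n$ to all $|u|\le T$. By (12),

$$H_n(u):=\sqrt\nu\,(\hat Q-Q^\sharp)(u)=\sum_j\ell_j(u)\frac{\Delta_n(v_j,u)-Q(v_j,u)\Delta_n(v_j,0)}{\hat J(v_j,0)} .$$

By Lemma 7 and $|Q|\le2$, the $L_2(P)$ norms on $\Omega_n$ of $\Delta_n(u,0)$ and $H_n(u)$ are at most $C\langle u\rangle^3$ and $C\langle u\rangle^6$, respectively. We have the exact decomposition

$$\begin{aligned}\sqrt\nu\,(\hat\psi-\psi)(u)={}&\big[B(u)\Delta_n(u,0)+J(u,0)H_n(u)\big]+(Q^\sharp-B)(u)\,\Delta_n(u,0)\\&+\nu^{-1/2}\Delta_n(u,0)H_n(u)+\sqrt\nu\,\big(J(u,0)Q^\sharp(u)-\psi(u)\big).\end{aligned}$$

By Lemma 8 and Cauchy–Schwarz, the absolute integrals over $[-T,T]$ of the last three terms are, in order,

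$$\delta\,O_p(T^5),\qquad O_p(n^{-1/2}T^{10}),\qquad O(\sqrt n\,\delta^4).$$

All three are $o_p(1)$, since $T^5=n^{1/8}$ and $\delta=o_p(n^{-1/8})$.

For each fixed $u$, the bracket minus $\mathcal L_n(u)$ tends to zero in probability, by (6) and Lemmas 7 and 8. Because $|J(u,0)|\le|A(u)|$, the $L_2(P)$ norm of this difference on $\Omega_n$ obeys the bound in (14). By uniform integrability, its $L_1(P)$ norm on $\Omega_n$ tends to zero. Dominated convergence in $u$ now proves (13).

*Weak convergence.* Regard $\mathcal L_n$ as an element of the real Hilbert space $\mathcal H=L_2(\langle u\rangle^2du;\mathbb C)$, which embeds continuously in $L_1(du)$.

Define $\mathcal L_n^{(l)}$ by replacing $\beta$ with $\mathcal S_l\beta$ in the arguments of $G_n$. We have $\|\mathcal S_l\beta-\beta\|_4\to0$, and (14) holds for $\mathcal L_n^{(l)}$ uniformly in $l$. Lemma 6, (1) and dominated convergence give

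$$\sup_nE\|\mathcal L_n-\mathcal L_n^{(l)}\|_{\mathcal H}^2\to0\qquad(l\to\infty).\tag{15}$$

For fixed $l$, $\mathcal L_n^{(l)}$ is a normalized sum of a centered, stationary, finitely dependent, square-integrable sequence in $\mathcal H$. It therefore has a centered Gaussian limit. Indeed, tightness follows by splitting it into finitely many i.i.d. sums, and the scalar central limit theorem for finitely dependent sequences identifies the limit.

By (15), these Gaussian laws form a Cauchy sequence in the Prokhorov metric, and $\mathcal L_n$ converges weakly to their limit. That limit is again centered Gaussian. Finally, the real part of the inverse Fourier transform is a bounded linear map from $\mathcal H$ to $C_0(\mathbb R)$, and $\nu/n\to1$. ∎

## 6. Proof of Theorem 1

*A valid candidate exists.* If $N<\infty$, some integer $q$ is valid. If $N=\infty$, choose $k$ so that $\alpha$ has at least $22/\eta$ nonzero coefficients. The sequence $\beta$ has infinitely many. Since

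$$A(u)=\prod_{s<k}\chi(\varphi_su),\qquad B(u)=\prod_{s\ge k}\chi(\varphi_su),$$

both functions are $O(|u|^{-22})$. So (1) holds for large $M$.

*Each test is consistent.* By (2), $\max_{j\le\log n}|\hat\gamma(j)-\gamma(j)|=o_p(1/\log n)$. For each fixed pair $(k,M)$, valid or not, Lemmas 4 and 7 and (6) give

$$\int_{|u|\le\log n}\langle u\rangle^{20}\big(|\hat J(u,0)-A(u)|+|\hat J(0,u)-B(u)|\big)du=O_p(n^{-1/8}\log^{24}n)$$

and $\hat J(v_j,0)-A(v_j)=O_p(n^{-1/8})$. Hence, with probability tending to one, a fixed valid candidate is accepted and a fixed invalid candidate is rejected. Only finitely many candidates precede the first valid one, so it is selected with probability tending to one.

*The selected estimator works.* If the first valid candidate is a pair, apply Proposition 9.

Suppose it is an integer $q$. By (I) and dominated convergence, $\varphi\,\mathcal S_l(1/\varphi)\to1$ in $L_2$. Thus $\varepsilon_0$ lies in the closed linear span of $\{X_t:t\le0\}$, and so $\sigma^2\varphi_s=EX_s\varepsilon_0=0$ for $s>q$. Hence $N<\infty$. By (P), the Fact in Section 1 applies. ∎

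## 7. Sharpness

### Proof of Theorem 2

We combine Le Cam's two-point method with Baire's theorem. Write $h_\varphi(0)=(2\pi\|\varphi\|_2^2)^{-1/2}$.

*The parameter set.* The set $\Theta=\Theta(b)$ is compact and convex in $\ell_2$. It contains $1$ and is stable under Fejér means.

It also contains $b$. To see this, let $\tau_L(z)=\sum_{s\ge0}(1-s/L)_+z^s$. Positivity of the Fejér kernel gives $\operatorname{Re}\tau_L\ge1/2$, and

$$b=\sum_{L\ge1}L(b_{L-1}-2b_L+b_{L+1})\,\tau_L$$

is a convex combination.

Since $b$ is decreasing, $\sum_sb_sb_{s+j}\ge jb_{2j}^2$ for $j\ge1$. The hypothesis $\sum s^2b_s^4=\infty$ and monotone convergence give

$$\|\mathcal S_Lb\|_4\to\infty .\tag{16}$$

*Reduction.* For integers $M\ge1$, let

$$\Theta_M=\{\varphi\in\Theta:\ P_\varphi(\sqrt n|T_n-h_\varphi(0)|>M)\le\tfrac14\text{ for all }n\ge M\}.$$

For each $n$, the law of the sample is a nonsingular Gaussian law that depends continuously on $\varphi$ in total variation. Also $h_\varphi(0)$ is continuous in $\varphi$. The probability above is therefore lower semicontinuous, and $\Theta_M$ is closed.

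Every point at which $T_n$ is root-$n$ consistent belongs to some $\Theta_M$. The polynomials of degree at most a given integer also form a closed subset of $\Theta$. It has empty interior, as one sees by mixing with $b$. By Baire's theorem, it suffices to show that each $\Theta_M$ has empty interior in $\Theta$.

*Two close points.* Fix $M$, a point $\varphi\in\Theta$ and an open neighborhood of $\varphi$. Consider the polynomial

$$g=(1-2\epsilon)\mathcal S_l\varphi+\epsilon\,\mathcal S_Lb+\epsilon .$$

We have $\|g-\varphi\|_2\le\|\mathcal S_l\varphi-\varphi\|_2+4\epsilon\|b\|_2$. Fix $l$ large and $\epsilon>0$ small, so that $g$ lies in the neighborhood for every $L$. Note that

$$|g_s|\le(1-\epsilon)b_s\quad(s\ge1),\qquad \operatorname{Re}g\ge(1+\epsilon)/2 .\tag{17}$$

Put $\gamma_g(j)=\sum_sg_sg_{s+j}$ and

$$\Gamma^2=\sum_{j\ge1}\gamma_g(j)^2=\tfrac12(\|g\|_4^4-\|g\|_2^4).$$

By (16), we can fix $L$ so that $\Gamma>4M\sqrt{2\pi}\,\|b\|_2^3$. Define

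$$\omega(z)=\Gamma^{-1}\sum_{j\ge1}\gamma_g(j)z^j,\qquad g^{(n)}=g\cdot\Big(1+\frac\omega{2\sqrt n}\Big).$$

Here $\omega$ is a fixed polynomial with $\omega(0)=0$ and $\|\omega\|_2=1$. By (17), for large $n$ the point $g^{(n)}$ belongs to $\Theta$ and to the neighborhood. Moreover $\|g^{(n)}\|_2^2=\|g\|_2^2+\Gamma/\sqrt n+O(1/n)$, so

$$\sqrt n\,|h_{g^{(n)}}(0)-h_g(0)|\to\frac{\Gamma}{2\sqrt{2\pi}\,\|g\|_2^3}>2M .\tag{18}$$

The samples under $g$ and $g^{(n)}$ are obtained by applying the same filter $g$ to Gaussian vectors of length $n+\deg g$. These vectors have covariance matrices $\mathrm{Id}$ and $\mathrm{Id}+\Sigma_n$, where $\Sigma_n$ is the Toeplitz matrix with symbol $|1+\omega/(2\sqrt n)|^2-1$. Its operator norm tends to zero, and

$$\|\Sigma_n\|_F^2\le(n+\deg g)\,\big\||1+\omega/(2\sqrt n)|^2-1\big\|_2^2\to\tfrac12 .$$

Since $x-\log(1+x)\le x^2$ for $|x|\le1/2$, the Kullback–Leibler divergence of the second Gaussian law from the first is at most $1/4+o(1)$. By Pinsker's inequality, the two sample laws have total variation distance at most $8^{-1/2}+o(1)<1/2$.

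Suppose that both $g$ and $g^{(n)}$ belong to $\Theta_M$, with $n$ large. By (18), the events

$$\{\sqrt n|T_n-h_g(0)|\le M\}\quad\text{and}\quad\{\sqrt n|T_n-h_{g^{(n)}}(0)|\le M\}$$

are disjoint. They have probability at least $3/4$ under the respective laws. This forces a total variation distance of at least $1/2$, a contradiction. So $\Theta_M$ has empty interior. ∎

### Proof of Corollary 3

Gaussian innovations satisfy (F), and every element of $\Theta(b)$ satisfies (I).

(a) Necessity follows from Theorem 2. Conversely, suppose $\sum s^2\varphi_s^4<\infty$. The Hardy–Littlewood inequality

$$\|\varphi\|_4^4\le C\sum_s(1+s)^2\varphi_s^4$$

[14, Chapter XII, §3] gives the first half of (D). The second half follows from

$$\sum_{s\ge p}\varphi_s^2\le\Big(\sum_{s\ge p}s^2\varphi_s^4\Big)^{1/2}\Big(\sum_{s\ge p}s^{-2}\Big)^{1/2}=o(p^{-1/2}).$$

Now apply Theorem 1. For power laws with $\lambda\le3/4$, use the envelope $b_s=(1+s)^{-3/4}$.

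(b) Suppose $\sum\sqrt s\,\varphi_s^2<\infty$. The second half of (D) is immediate. The sums $\sum_{s=0}^j(1+s)^{-1/2}(1+j-s)^{-1/2}$ are bounded in $j$, so Cauchy–Schwarz gives

$$\|\varphi\|_4^4=\sum_j\Big(\sum_{s=0}^j\varphi_s\varphi_{j-s}\Big)^2\le C\Big(\sum_s\sqrt{1+s}\,\varphi_s^2\Big)^2<\infty .$$

Thus Theorem 1 applies.

Conversely, suppose $\liminf w_s/\sqrt s=0$. For $j\ge1$, choose integers $L_j$ with $w_{L_j}\le16^{-j}\sqrt{L_j}$ and $\theta_j:=2^jL_j^{-3/4}\le2^{-j}$. Put $b_0=1$ and

$$b_s=\sum_j\theta_j(1-s/L_j)_+\qquad(s\ge1).$$

This sequence is positive, and it is convex because $\sum\theta_j\le1$. By Minkowski's inequality,

$$\Big(\sum_{s\ge1}w_sb_s^2\Big)^{1/2}\le\sum_j\theta_j(L_jw_{L_j})^{1/2}\le\sum_j2^{-j}<\infty .$$

So $b$ is an envelope, and $\Theta(b)$ lies in the class. On the other hand, restricting to $s\le L_j/2$ shows that $\sum s^2b_s^4\ge c_0\theta_j^4L_j^3=c_016^j$ for every $j$, with an absolute constant $c_0>0$. Hence $\sum s^2b_s^4=\infty$, and Theorem 2 applies. ∎

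## References

1. E. W. Frees, Estimating densities of functions of observations. *J. Amer. Statist. Assoc.* 89 (1994), 517–525.
2. P. Hall and J. D. Hart, Convergence rates in density estimation for data from infinite-order moving average processes. *Probab. Theory Related Fields* 87 (1990), 253–274.
3. H.-C. Ho and T. Hsing, On the asymptotic expansion of the empirical process of long-memory moving averages. *Ann. Statist.* 24 (1996), 992–1024.
4. L. Horváth and P. Kokoszka, Sample autocovariances of long-memory time series. *Bernoulli* 14 (2008), 405–418.
5. J. Jin, L. Mackey and V. Syrgkanis, It's hard to be normal: the impact of noise on structure-agnostic estimation. arXiv:2507.02275.
6. R. Kulik, Empirical process of long-range dependent sequences when parameters are estimated. arXiv:math/0702089.
7. L. Mackey, V. Syrgkanis and I. Zadik, Orthogonal machine learning: power and limitations. *Proc. ICML* (2018).
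8. A. Schick and W. Wefelmeyer, Functional convergence and optimality of plug-in estimators for stationary densities of moving average processes. *Bernoulli* 10 (2004), 889–917.
9. A. Schick and W. Wefelmeyer, Uniformly root-n consistent density estimators for weakly dependent invertible linear processes. *Ann. Statist.* 35 (2007), 815–843.
10. A. Schick and W. Wefelmeyer, Root-n consistency in weighted $L_1$-spaces for density estimators of invertible linear processes. *Stat. Inference Stoch. Process.* 11 (2008), 281–310.
11. A. Schick and W. Wefelmeyer, Convergence rates in weighted $L_1$ spaces of kernel density estimators for linear processes. *ALEA* 4 (2008), 117–129.
12. A. Schick and W. Wefelmeyer, Efficient density estimation in an AR(1) model. *Electron. J. Statist.* 17 (2023), 2880–2911.
13. L. Truquet, Root-n consistent estimation of the marginal density in semiparametric autoregressive time series models. *Bernoulli* 25 (2019), 2107–2136.
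14. A. Zygmund, *Trigonometric Series*, Vol. II, 2nd ed. Cambridge University Press, 1959.
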